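\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,amsfonts,hyperref,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{quest}{Question}

\newcommand{\abs}[1]{{\left| {#1} \right|}}
\newcommand{\p}[1]{{\left( {#1} \right)}}
\newcommand{\tr}{\operatorname{tr}}


\begin{document}

\title{On the true order in Tur\'an's first main theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $g(\nu)=\sum_{k=1}^n b_kz_k^\nu$, where $\abs{z_k}\geq1$ and the $b_k$ are complex. We prove that the infimum of $\max_{M<\nu\leq M+m}\abs{g(\nu)/g(0)}$ has the order
$n^{-1/2}\exp(-\Theta(n^2/m+n\sqrt{M/m}))$
when $n\leq m\leq n^{O(1)}$ and $0\leq M\leq m$. This gains a factor $\sqrt n$ on a bound of Hal\'asz. For pure power sums and $M=0$ we prove that $\max\abs{g(\nu)}^2\geq n(m+1-n)/m$, with equality exactly for cyclic difference sets. This confirms conjectures of Andersson in the range $m\leq n^2$.
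\end{abstract}

\section{Introduction}

The basic question of Tur\'an's theory is how small the power sums
\begin{gather*}
 g(\nu)=\sum_{k=1}^n b_kz_k^\nu,\qquad S(\nu)=\sum_{k=1}^n z_k^\nu
\end{gather*}
can be on a block of consecutive integers. In the first main theorem the only assumption is that $\abs{z_k}\geq1$, and the quantities to be determined are
\begin{gather*}
 G(n,m,M)=\inf_{\substack{\abs{z_k}\geq1\\ g(0)=1}}\ \max_{\nu=M+1,\ldots,M+m}\abs{g(\nu)},\qquad
 T(n,m)=\inf_{\abs{z_k}\geq1}\ \max_{\nu=1,\ldots,m}\abs{S(\nu)}.
\end{gather*}
We will estimate both of them sharply when $m$ is at most a power of $n$.

Let us first recall what is known for unimodular $z_k$ and pure power sums. Newman, Cassels and Szalay (\cite{Turan}, Theorem 7.3) proved that
\begin{gather}\label{ncs}
 \max_{\nu=1,\ldots,m}\abs{S(\nu)}\geq\sqrt{\frac{n(m+1-n)}{m}},\qquad(m\geq n,\ \abs{z_k}=1)
\end{gather}
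an inequality which is also a case of Welch's bound \cite{Welch}. For $m=\lfloor n^B\rfloor$ and $1+\delta\leq B\leq n$, Montgomery (\cite{Montgomery}, Chapter 5, Theorem 10) obtained the lower bound $\gg_\delta\sqrt{Bn}$. Using an estimate of Katz \cite{Katz}, Andersson (\cite{A5}, Theorem 1) showed that for each $B\geq2$ there are unimodular $z_1,\ldots,z_n$ with
\begin{gather}\label{and}
 \abs{S(\nu)}\ll B\sqrt n.\qquad(1\leq\abs\nu\leq n^B)
\end{gather}
The implied constant is absolute, and the case $B>n$ is trivial. He also proved (\cite{A5}, Theorem 2) that
\begin{gather}\label{and2}
 T(n,n^2)\leq\sqrt n+O(n^{0.2625+\epsilon}).\qquad(\epsilon>0)
\end{gather}

The lower bounds above rest on the positivity of the Fej\'er kernel, which is of no help off the unit circle or for complex coefficients. For $\abs{z_k}\geq1$, Tur\'an proved that $T(n,n)=1$, and Andersson \cite{A1}, building on Cassels \cite{Cassels}, proved that
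\begin{gather}\label{old}
 T(n,2nj-j(j+1)+1)\geq\sqrt j.\qquad(1\leq j\leq n)
\end{gather}
For $m=2n$ this gives only the bound $1$. For $m=\lfloor n^B\rfloor$ with $1<B<2$ it gives the order $n^{(B-1)/2}$, and this range is left out of Theorem 1 in \cite{A5}. The following problem is contained in Conjectures 3 and 5 of \cite{A3}.

\begin{prob} (Andersson) Show that $T(n,\lfloor\alpha n^2\rfloor)\sim\sqrt n$ for $0<\alpha<1$, as it is for unimodular $z_k$.
\end{prob}

A recent rank inequality of Milo \cite{Milo} for nearly triangular matrices can be used to show that $T(n,m)\gg\sqrt n$ when $m\gg n\log n$. It does not give the constant in Problem 1, and it does not reach $m=O(n)$.

For arbitrary coefficients, Hal\'asz (\cite{Halasz}, see also \cite{Montgomery}, Chapter 5) constructed a polynomial of degree at most $m$ that equals $1$ at the origin, vanishes at every $z_k$, and is bounded by $\exp(O(n^2/m))$ on the unit circle. Together with Parseval's identity it gives
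\begin{gather}\label{hal}
 G(n,m,0)\gg m^{-1/2}\exp(-O(n^2/m)).
\end{gather}
At best this has the order $1/n$, and we know of no better bound in the literature. The examples in Eq.~\eqref{and} have the order $1/\sqrt n$. This leaves a second problem.

\begin{prob} Find the order of $G(n,m,M)$. In particular, can complex coefficients do essentially better than Eq.~\eqref{and} when $m\geq n^2$?
\end{prob}

\section{Main results}

We will solve Problem 1, and we will solve Problem 2 for polynomial ranges. Implied constants are absolute unless otherwise indicated. Our first tool is the following variant of Hal\'asz's polynomial, which is constructed in Section 3. The point is that it stays small on a disc of radius larger than $1$.

\begin{lem}\label{poly}
For every integer $d\geq2$ there is a polynomial $p$ of degree less than $d$, without zeros in $\abs u<1$, such that $p(0)=1$, $p(1)=0$ and
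\begin{gather*}
 \abs{p(u)}\leq e^{3/d}.\qquad(\abs u\leq e^{2/d})
\end{gather*}
\end{lem}

\begin{thm}\label{first}
Let $m\geq n$ and $M\geq0$ be integers. Then
\begin{gather}\label{low}
 G(n,m,M)\geq\frac1{3\sqrt n}\exp\p{-\frac{3n^2}m-5n\sqrt{\frac Mm}}.
\end{gather}
If $M\leq m\leq n^B$, where $B\geq2$, then also
\begin{gather}\label{up}
 G(n,m,M)\ll\frac B{\sqrt n}\exp\p{-\frac1{150}\p{\frac{n^2}m+n\sqrt{\frac Mm}}}.
\end{gather}
\end{thm}

The proof is given in Section 4. Exponential factors of this kind go back to Hal\'asz. What is new is the factor $n^{-1/2}$, together with examples that attain it and the exponential factor simultaneously. One consequence is that the bounds of Montgomery and Andersson hold for all power sums.

\begin{cor}\label{allb}
Uniformly for $2\leq B\leq n$ we have
\begin{gather*}
 \sqrt{\frac Bn}\ll G(n,\lfloor n^B\rfloor,0)\ll\frac B{\sqrt n}.
\end{gather*}
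\end{cor}

\begin{proof}
The upper bound is Eq.~\eqref{and}. Let $h=\lfloor B/2\rfloor$ and $g(0)=1$. Then $g^h$ is a power sum whose bases have modulus at least $1$, and it has
\begin{gather*}
 n_h=\binom{n+h-1}h\leq\min\p{n^h,(2en/h)^h}
\end{gather*}
terms. Since $n_h^2\leq\lfloor n^B\rfloor$, Eq.~\eqref{low} gives $\max\abs{g(\nu)}^h\gg n_h^{-1/2}$. Now take $h$'th roots.
\end{proof}

The condition $B\geq2$ is needed, since by Eq.~\eqref{up} the quantity is exponentially small in $n^{2-B}$ when $B<2$. Pure power sums behave differently, and for them we have an exact inequality. It holds for any complex numbers, and it detects how many of them lie outside the open unit disc.

\begin{thm}\label{pure}
Let $z_1,\ldots,z_n$ be complex numbers, exactly $r\geq1$ of which satisfy $\abs{z_k}\geq1$. Let
\begin{gather*}
 L=r+\sum_{\abs{z_k}<1}\frac{2\abs{z_k}}{1+\abs{z_k}}\leq n.
\end{gather*}
Then for every integer $m\geq L$ we have
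\begin{gather*}
 \max_{\nu=1,\ldots,m}\abs{S(\nu)}\geq(m+1-L)\sqrt{\frac r{m(m+1-r)}}.
\end{gather*}
When $r=n$, equality holds if and only if $z_k=w\,e(a_k/(m+1))$, where $\abs w=1$ and $\{a_1,\ldots,a_n\}$ is a difference set modulo $m+1$.
\end{thm}

Here $e(x)=e^{2\pi ix}$, and a difference set is a set of residues in which all nonzero residues occur equally often as a difference. Theorem~\ref{pure} is proved in Section 5. Its case $r=n$ says that Eq.~\eqref{ncs} remains true outside the unit circle.

\begin{cor}\label{exact}
For $m\geq n$ we have
\begin{gather*}
 T(n,m)\geq\sqrt{\frac{n(m+1-n)}m},
\end{gather*}
with equality if and only if there is a difference set of size $n$ modulo $m+1$. For $n\leq m\leq n^2$ we have
\begin{gather*}
 \sqrt n-\frac{n^{3/2}}m\leq T(n,m)\leq\sqrt n+O(n^{0.2625+\epsilon}).\qquad(\epsilon>0)
\end{gather*}
\end{cor}

\begin{proof}
By Newton's identities, a bound for $S(1),\ldots,S(n)$ gives a bound for the $z_k$. Hence the infimum is attained, and the first part follows from Theorem~\ref{pure}. The second part follows from the first and Eq.~\eqref{and2}.
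\end{proof}

Thus $T(n,m)\sim\sqrt n$ whenever $m/n\to\infty$ and $m\leq n^2$. This solves Problem 1 and supplies the range $1<B<2$ that is missing in \cite{A5}. By Eq.~\eqref{and} the order is $\sqrt n$ throughout $(1+\delta)n\leq m\leq n^B$, for fixed $\delta>0$ and $B$.

\begin{rem}
Every cyclic difference set now gives an exact value of $T(n,m)$. For instance the quadratic residues give
\begin{gather*}
 T(n,2n)=\sqrt{\frac{n+1}2}\qquad(2n+1\equiv3\!\!\pmod4\text{ prime}).
\end{gather*}
Tur\'an's value $T(n,n)=1$ comes from the complement of one residue. The case $m=n^2-n$, which corresponds to perfect difference sets, was studied in \cite{A2,A6}.
\end{rem}

Taking $m=2n$ in Theorem~\ref{pure}, we can count the large eigenvalues of a matrix that need not be normal.

\begin{cor}
A complex $n\times n$ matrix $X$ has at most
\begin{gather*}
 4\max_{\nu=1,\ldots,2n}\rho^{-2\nu}\abs{\tr X^\nu}^2
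\end{gather*}
eigenvalues of modulus at least $\rho>0$, counted with multiplicity.
\end{cor}

The same method shows that the formula $T(n,m)\sim\sqrt n$ stops at $m=n^2$, as was suggested in \cite{A3}.

\begin{thm}\label{alpha}
For each fixed $\alpha>1$ we have
\begin{gather*}
 T(n,\lfloor\alpha n^2\rfloor)\geq\p{\sqrt{2-1/\alpha}-o(1)}\sqrt n.
\end{gather*}
\end{thm}

For unimodular $z_k$ this can also be read off from Levenshtein's bound \cite{Lev} for systems of lines. It improves the constants $\sqrt{3/2-1/(2\alpha)}$ and $\sqrt{2-2/\alpha}$ which were found in \cite{A4} for that case.

We have not been able to determine the dependence on $B$ as $B\to\infty$, and Question 1 of \cite{A5} remains open. In the present setting it takes the following form.

\begin{quest}
Is either bound in Corollary~\ref{allb} of the right order in $B$, when $n$ is large in terms of $B$?
\end{quest}

\section{Proof of Lemma 1}

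\begin{proof}
The Laurent polynomial
\begin{gather*}
 F(u)=\frac1{d^2}\sum_{j=0}^{d-1}u^j\sum_{j=0}^{d-1}u^{-j}
\end{gather*}
satisfies $0\leq F\leq1$ on the unit circle, where its mean value is $1/d$. Put $a=e^{-2/d}$ and $\kappa=1/F(1/a)$. Since $d\sinh(1/d)\leq2\sinh(1/2)$ we have
\begin{gather*}
 \frac1\kappa=\p{\frac{\sinh1}{d\sinh(1/d)}}^2\geq\cosh^2(1/2)>\frac54.
\end{gather*}
Hence $1-\kappa F$ is positive on the circle. By the Fej\'er-Riesz theorem
\begin{gather*}
 1-\kappa F(u)=q(u)\overline{q(1/\bar u)}
\end{gather*}
for a polynomial $q$ of degree less than $d$ with no zeros in $\abs u\leq1$. Setting $u=1/a$ shows that $q(1/a)=0$. On the circle we have $\abs q\leq1$, and concavity gives $\log(1-\kappa F)\geq F\log(1-\kappa)\geq-F\log5$. By taking mean values we find that
\begin{gather*}
 \log\abs{q(0)}\geq-\frac{\log5}{2d}>-\frac1d.
\end{gather*}
We now reflect the zero $1/a$ in the circle. The polynomial
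\begin{gather*}
 q_1(u)=q(u)\frac{a-u}{1-au}
\end{gather*}
has the same degree as $q$. It is bounded by $1$ on the closed unit disc, its only zero there is $a$, and $\abs{q_1(0)}\geq e^{-3/d}$. Therefore $p(u)=q_1(au)/q_1(0)$ has all the required properties.
\end{proof}

\section{Proof of Theorem 1}

We begin with the lower bound. For a polynomial $Q$, let $\|Q\|_1$ be the sum of the moduli of its coefficients. Apply Lemma~\ref{poly} with $d=\lfloor m/n\rfloor+1$, and put
\begin{gather*}
 A(t)=\prod_{k=1}^np(t/z_k)=1+\sum_{\nu=1}^ma_\nu t^\nu,\qquad\lambda=\frac{3n}d\leq\frac{3n^2}m.
\end{gather*}
Then $A(z_k)=0$ for all $k$. As $\abs{z_k}\geq1$, the polynomial $A$ has no zeros in $\abs t<1$, and $\abs{A(t)}\leq e^\lambda$ for $\abs t\leq e^{2/d}$. Parseval's identity on the larger circle gives
\begin{gather*}
 \sum_{\nu\geq1}\abs{a_\nu}^2e^{4\nu/d}\leq e^{2\lambda}-1\leq2\lambda e^{2\lambda}.
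\end{gather*}
Since $\sum_{\nu\geq1}e^{-4\nu/d}\leq d/4$, the Cauchy-Schwarz inequality yields
\begin{gather}\label{normA}
 \|A\|_1\leq1+\sqrt{\lambda d/2}\,e^\lambda\leq3\sqrt n\,e^\lambda.
\end{gather}
A dilation of this kind is also used in the function theoretic proof of Sch\"affer's inequality for inverses of matrices, see \cite{Nikolski}.

In the unit disc the function $\lambda-\log A$ has nonnegative real part, and its value at the origin is $\lambda$. By Carath\'eodory's inequality the Taylor coefficients of $\log A$ have modulus at most $2\lambda$. Thus the Taylor series of $1/A$ is majorized by that of $\exp(2\lambda t/(1-t))$. Let $V$ be the Taylor polynomial of $1/A$ of degree $M$. By evaluating the majorant at $t=e^{-y}$ we get
\begin{gather}\label{normV}
 \|V\|_1\leq\inf_{y>0}\exp\p{My+\frac{2\lambda}y}=\exp\p{2\sqrt{2\lambda M}}\leq\exp\p{5n\sqrt{M/m}}.
\end{gather}
The product $AV$ vanishes at every $z_k$ and has the form $1+\sum_{\nu=M+1}^{M+m}c_\nu t^\nu$. Consequently $g(0)=-\sum_{\nu=M+1}^{M+m}c_\nu g(\nu)$. Since $\|AV\|_1\leq\|A\|_1\|V\|_1$, Eq.~\eqref{low} follows from Eqs.~\eqref{normA} and \eqref{normV}.

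For the upper bound we will take a polynomial that is small on the given block, and then cancel its values there by means of Eq.~\eqref{and}. We need a form of that estimate for real exponents.

\begin{lem}\label{approx}
Let $u$ be a smooth function supported in $[-n^3,n^3]$, and assume that $\int(\abs u+\abs{u^{(4)}})\leq1$. Then there are complex $b_k$ and real $\theta_k$ such that
\begin{gather*}
 u(t)=\sum_{k=1}^nb_ke(\theta_kt)+O(n^{-1/2}).\qquad(\abs t\leq n^3)
\end{gather*}
\end{lem}

\begin{proof}
Since $u$ is bounded by an absolute constant, we may assume that $n$ is large. Fix a smooth function $\psi$ supported in $(-1/2,1/2)$ such that $\sum_{l\in\mathbb Z}\psi(\theta-l/2)=1$. Write $u=\sum_lu_l$, where $\hat u_l(\theta)=\hat u(\theta)\psi(\theta-l/2)$. For $\abs l\leq1$ we have $u_l=u*\phi_l$ with $\hat\phi_l(\theta)=\psi(\theta-l/2)$. For $\abs l\geq2$ we have $u_l=u^{(4)}*\phi_l$ with $\hat\phi_l(\theta)=(2\pi\theta)^{-4}\psi(\theta-l/2)$. Two integrations by parts show in both cases that $\phi_l(t)\ll(1+\abs l)^{-4}(1+\abs t)^{-2}$. For $\abs t\leq n^3$ it follows that
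\begin{gather}\label{tails}
 \sum_{j\in\mathbb Z}\abs{u_l(t+j)}\ll\frac1{(1+\abs l)^4},\qquad\sum_{\abs j>4n^3}\abs{u_l(t+j)}\ll\frac{n^{-3}}{(1+\abs l)^4}.
\end{gather}
The terms with $\abs l>n^{1/4}$ therefore contribute $O(n^{-3/4})$ to $u(t)$.

For $\abs l\leq n^{1/4}$ put $n_l=\lfloor n/(3(1+\abs l)^2)\rfloor$. Then $\sum n_l\leq n$ and $n_l^7\geq4n^3$. By Eq.~\eqref{and} there are $n_l$ numbers $\theta_{l,k}$ in the interval $[(l-1)/2,(l+1)/2)$ such that $\sum_ke(j\theta_{l,k})\ll\sqrt{n_l}$ for $1\leq\abs j\leq4n^3$. For $\theta$ in this interval, Poisson summation gives
\begin{gather*}
 \hat u_l(\theta)e(\theta t)=\sum_{j\in\mathbb Z}u_l(t+j)e(-j\theta).
\end{gather*}
We average over $\theta=\theta_{l,k}$ and use Eq.~\eqref{tails} for the terms with $j\neq0$. The result is
\begin{gather*}
 \frac1{n_l}\sum_{k=1}^{n_l}\hat u_l(\theta_{l,k})e(\theta_{l,k}t)=u_l(t)+O\p{\frac{n^{-1/2}}{(1+\abs l)^3}}.
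\end{gather*}
The lemma follows by summing over $l$.
\end{proof}

We now prove Eq.~\eqref{up}. Let $K=n^2/m+n\sqrt{M/m}$. Since $K\leq2n$ and $G\leq1$, we may assume that $n$ is large. If $K\leq150$ we take $g=S/n$, with $S$ as in Eq.~\eqref{and} for the exponent $B+1$. From now on let $K>150$ and $d=\lfloor n/4\rfloor$.

A polynomial $P(\nu)$ of degree less than $s$ is the limit, as $\eta\to0$, of the power sums $P((e^{i\eta\nu}-1)/(i\eta))$, which have $s$ terms. So it is enough to find a suitable $g$ that is the sum of a polynomial of degree at most $2d-2$ and a power sum with $\lfloor n/2\rfloor$ unimodular bases. There are two cases.

\medskip
\noindent\emph{Case 1: $n^2/m\geq K/2$.} Put $N=M+m\leq2m$. The discrete Chebyshev polynomials $t_i(x)=i!\,\Delta^i\binom xi\binom{x-N}i$, where $i<N$, are orthogonal on $\{0,\ldots,N-1\}$, and
\begin{gather*}
 \|t_i\|^2=\frac N{2i+1}\prod_{l=1}^i(N^2-l^2),\qquad\abs{t_i(-1)}=\prod_{l=1}^i(N+l).
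\end{gather*}
The first formula is in \cite{Szego}, Section 2.8, and the second is immediate from the definition. They give the telescoping sum
\begin{gather*}
 \sum_{i=0}^{d-1}\frac{t_i(-1)^2}{\|t_i\|^2}=W-1,\qquad W=\prod_{l=1}^d\frac{N+l}{N+1-l}.
\end{gather*}
We have
\begin{gather*}
 \log W\geq\sum_{l=1}^d\frac{2l-1}{N+l}\geq\frac{d^2}{3m}\geq\frac{n^2}{75m}\geq\frac K{150}>1.
\end{gather*}
Hence the polynomial
\begin{gather*}
 P(x)=\p{\frac1{W-1}\sum_{i=0}^{d-1}\frac{t_i(-1)t_i(x-1)}{\|t_i\|^2}}^2
\end{gather*}
has degree at most $2d-2$ and satisfies
\begin{gather*}
 P(0)=1,\qquad\sum_{j=1}^N\abs{P(j)}=\frac1{W-1}\leq2e^{-K/150}.
\end{gather*}
Polynomials with such a property also occur in Borwein-Erd\'elyi-K\'os \cite{BEK}.

In the present case $N\leq n^2$. By Eq.~\eqref{and} there is a power sum $f$ with $\lfloor n/2\rfloor$ unimodular bases such that $f(0)=1$ and $f(\nu)\ll n^{-1/2}$ for $1\leq\abs\nu\leq N$. All translates of $f$ have the same bases, so
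\begin{gather*}
 g(\nu)=P(\nu)-\sum_{j=1}^NP(j)f(\nu-j)
\end{gather*}
is of the required form. We have $g(0)=1+O(n^{-1/2})$. For $1\leq\nu\leq N$ the term $j=\nu$ cancels $P(\nu)$, and thus $g(\nu)\ll n^{-1/2}e^{-K/150}$. This proves Eq.~\eqref{up} in the first case.

\medskip
\noindent\emph{Case 2: $n\sqrt{M/m}\geq K/2$.} We use the variable $t=n^2(\nu-M)/m$. The block $M<\nu\leq M+m$ is mapped into $[0,n^2]$, and $\nu=0$ is mapped to $t=-y$, where $y=n^2M/m$ satisfies $K^2/4\leq y\leq n^2$. Define a polynomial of degree $2d-2$ by
\begin{gather*}
 P(t)=\p{\frac{\sin d\phi}{d\sin\phi}}^4,\qquad t=2n^2\sin^2\phi.
\end{gather*}
Suppose that the complex number $t$ is within distance $2$ of $[0,n^2]$. Then $\operatorname{Im}\sqrt t\ll1$ and $\abs{\sin\phi}^2\leq3/4$, so that $\operatorname{Im}\phi\ll1/n$. Both $\sin d\phi$ and $\sin d\phi/(d\sin\phi)$ are then bounded, and hence $P(t)\ll(1+\abs t)^{-2}$. By Cauchy's estimates the first four derivatives of $P$ obey the same bound on $[-1,n^2+1]$.

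Let $\chi$ be a smooth function which is supported in $[-1,n^2+1]$, equals $1$ on $[0,n^2]$, and has its derivatives of orders $0,\ldots,4$ bounded by an absolute constant. We apply Lemma~\ref{approx} to a constant multiple of $\chi P$, with $\lfloor n/2\rfloor$ in place of $n$. This gives an exponential sum $\tilde u$ with $\lfloor n/2\rfloor$ terms such that
\begin{gather*}
 P(t)-\tilde u(t)=(1-\chi(t))P(t)+O(n^{-1/2}).\qquad(\abs t\leq n^2)
\end{gather*}
Let $g(\nu)$ be the left hand side. Then $g(\nu)\ll n^{-1/2}$ on the block, while $g(0)=P(-y)+O(n^{-1/2})$.

At $t=-y$ we have $\phi=i\tau$ with $\sinh\tau=\sqrt{y/2}/n$, and $\tau\geq\tanh\tau\geq\sqrt{y/3}/n$. At least $d/5$ of the exponents in the sum below are at least $d\tau/2$. Therefore
\begin{gather*}
 P(-y)=\p{\frac1d\sum_{j=0}^{d-1}e^{(d-1-2j)\tau}}^4\geq5^{-4}e^{2d\tau}\geq5^{-4}e^{K/10}.
\end{gather*}
Dividing $g$ by $g(0)$ gives Eq.~\eqref{up} also in the second case. \qed

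\section{Proof of Theorems 2 and 3}

Put $N=m+1$. Let $H(z)$ be the Hermitian $N\times N$ matrix with the entries $z^{i-j}$ for $0\leq j\leq i\leq m$, and let $v(z)$ be the column vector $(1,z,\ldots,z^m)$. These are the matrices of Kac-Murdock-Szeg\H o \cite{KMS}. On the unit circle $H(z)$ has rank one, which is the reason for Eq.~\eqref{ncs}. Outside the circle it has full rank, but still only one positive eigenvalue, and this will be enough. A similar use of the signature in place of the rank appears in recent work on the proportion of zeta zeros on the critical line.

\begin{lem}\label{sign}
Let $\Pi$ be an orthogonal projection of rank $D$ in $\mathbb C^N$.
\begin{enumerate}[(i)]
\item If $\abs z\geq1$ and $\Pi v(z)=v(z)$, then $\tr\Pi(H(z)-I)\geq N-D$.
\item If $\abs z<1$, then $\tr\Pi(H(z)-I)\geq-2D\abs z/(1+\abs z)$.
\item If $E$ is Hermitian with trace zero and $\|E\|^2=\tr E^2$, then
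\begin{gather*}
 \tr\Pi E\leq\|E\|\sqrt{D(N-D)/N}.
\end{gather*}
When $0<D<N$, equality forces $E$ to be a multiple of $\Pi-(D/N)I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_l$ be the vector whose $i$'th entry is $z^{i-l}$ for $i\geq l$ and $0$ for $i<l$. In particular $v_0=v(z)$. By summing a geometric series in each entry we see that
\begin{gather*}
 H(z)=v_0v_0^*+(1-\abs z^2)\sum_{l=1}^mv_lv_l^*.
\end{gather*}
If $\abs z\geq1$, then $H(z)$ is negative semidefinite on the orthogonal complement of $v_0$. Hence $\tr(I-\Pi)H(z)\leq0$, and (i) follows since $\tr H(z)=N$.

If $\abs z<1$, then $H(z)$ is the Toeplitz matrix of a Poisson kernel whose minimum is $(1-\abs z)/(1+\abs z)$. This gives (ii). Finally (iii) is the Cauchy-Schwarz inequality for $E$ and $\Pi-(D/N)I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
Let $\mu=\max_{1\leq\nu\leq m}\abs{S(\nu)}$, and let $x\leq\mu^2$ be the mean value of $\abs{S(\abs{i-j})}^2$ over all pairs $i\neq j$ in $\{0,\ldots,m\}$. The matrix
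\begin{gather*}
 E=\sum_{k=1}^n(H(z_k)-I)
\end{gather*}
has zero diagonal, and $\|E\|^2=N(N-1)x$. Choose a projection $\Pi$ of rank $r$ whose range contains $v(z_k)$ whenever $\abs{z_k}\geq1$. By Lemma~\ref{sign} (i) and (ii) we have
\begin{gather*}
 \tr\Pi E\geq r(N-r)-r(L-r)=r(N-L)>0.
\end{gather*}
By part (iii) it follows that
\begin{gather}\label{mean}
 \mu^2\geq x\geq\frac{r(N-L)^2}{(N-1)(N-r)},
\end{gather}
which is the stated inequality.

Suppose that $r=n$ and that equality holds. Then $\abs{S(\nu)}=\mu$ for $\nu=1,\ldots,m$. Moreover $E$ is a multiple of $\Pi-(n/N)I$ and $\tr\Pi E=n(N-n)$, so that $E+nI=N\Pi$. This is a positive semidefinite Toeplitz matrix of rank $n<N$. By the Carath\'eodory-Fej\'er theorem we can write
\begin{gather*}
 N\Pi=\sum_{j=1}^nc_jv(w_j)v(w_j)^*,\qquad c_j>0,
\end{gather*}
with distinct unimodular $w_j$. The Gram matrix of the vectors $\sqrt{c_j}\,v(w_j)$ has the same nonzero eigenvalues as $N\Pi$, and hence it equals $NI$. This means that $c_j=1$ and $(w_i/w_j)^N=1$ for all $i,j$.

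The $z_k$ and the $w_j$ now have the same first $n$ power sums, so they agree up to order. Thus $z_k=w\,e(a_k/N)$ with distinct residues $a_k$. For numbers of this form, Fourier inversion shows that $\abs{S(\nu)}$ is constant for $1\leq\nu<N$ if and only if the $a_k$ form a difference set. In that case Parseval's identity gives $\abs{S(\nu)}^2=n(N-n)/(N-1)$, which also proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
Let $m=\lfloor\alpha n^2\rfloor$ and $\abs{z_k}\geq1$, and define $\mu$ and $x$ as above. We may assume that $\mu^2\leq2n$. By Eq.~\eqref{mean} we then have $(1-o(1))n\leq x\leq2n$. Consider the matrix
\begin{gather*}
 E=\sum_{k,l=1}^n(H(z_k\bar z_l)-I)-x(H(1)-I).
\end{gather*}
Its diagonal is zero and its other entries are $\abs{S(\abs{i-j})}^2-x$. Since $\abs{S(\nu)}^4\leq\mu^2\abs{S(\nu)}^2$ we have
\begin{gather*}
 \|E\|^2\leq N(N-1)x(\mu^2-x).
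\end{gather*}
For large $n$ the number $D=n^2+1$ is less than $N$. Choose a projection $\Pi$ of rank $D$ whose range contains $v(1)$ and all the $v(z_k\bar z_l)$. Then $\tr\Pi(H(1)-I)=N-D$, and Lemma~\ref{sign} (i) gives $\tr\Pi E\geq(n^2-x)(N-D)$. By part (iii) we obtain
\begin{gather*}
 x(\mu^2-x)\geq\frac{(n^2-x)^2(N-D)}{D(N-1)}=\p{1-\frac1\alpha-o(1)}n^2.
\end{gather*}
The function $s+(1-1/\alpha)/s$ is increasing for $s\geq\sqrt{1-1/\alpha}$. By applying this with $s=x/n\geq1-o(1)$ we conclude that $\mu^2\geq(2-1/\alpha-o(1))n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} J. Andersson. On some power sum problems of Tur\'an and Erd\H os. \emph{Acta Math. Hungar.}, 70(4):305--316, 1996.

\bibitem{A2} J. Andersson. Explicit solutions to certain inf max problems from Tur\'an power sum theory. arXiv:math/0607238.

\bibitem{A3} J. Andersson. Tur\'an's problem 10 revisited. arXiv:math/0609271.

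\bibitem{A6} J. Andersson. On the solutions to a power sum problem. arXiv:math/0609621.

\bibitem{A4} J. Andersson. Lower bounds in some power sum problems. arXiv:0704.1879.

\bibitem{A5} J. Andersson. On some power sum problems of Montgomery and Tur\'an. \emph{Int. Math. Res. Not.}, 2008, rnn015. arXiv:0706.4131.

\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.}, 79:22--46, 1999.

\bibitem{Cassels} J. W. S. Cassels. On the sums of powers of complex numbers. \emph{Acta Math. Acad. Sci. Hungar.}, 7:283--289, 1956.

\bibitem{Halasz} G. Hal\'asz. On the first and second main theorem in Tur\'an's theory of power sums. In \emph{Studies in Pure Mathematics}, pages 259--269. Birkh\"auser, 1983.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H o. On the eigen-values of certain Hermitian forms. \emph{J. Rational Mech. Anal.}, 2:767--800, 1953.

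\bibitem{Katz} N. M. Katz. An estimate for character sums. \emph{J. Amer. Math. Soc.}, 2:197--200, 1989.

\bibitem{Lev} V. I. Levenshtein. Universal bounds for codes and designs. In \emph{Handbook of Coding Theory}, pages 499--648. Elsevier, 1998.

\bibitem{Milo} T. Milo. Perturbed triangular matrices have high rank: proof and applications. arXiv:2612.14876.

\bibitem{Montgomery} H. L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. CBMS 84, Amer. Math. Soc., 1994.

\bibitem{Nikolski} N. Nikolski. Condition numbers of large matrices, and analytic capacities. \emph{St. Petersburg Math. J.}, 17:641--682, 2006.

\bibitem{Szego} G. Szeg\H o. \emph{Orthogonal Polynomials}. Fourth edition, Amer. Math. Soc., 1975.

\bibitem{Turan} P. Tur\'an. \emph{On a New Method of Analysis and its Applications}. Wiley, 1984.

\bibitem{Welch} L. R. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Trans. Inform. Theory}, 20:397--399, 1974.

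\end{thebibliography}

\end{document}
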